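\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\wt}{\widetilde}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}

\title[Entropic selection for strongly singular alignment]{Cucker--Smale dynamics and the entropic selection principle for the 1D Euler-alignment system with strongly singular communication}
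\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove existence, uniqueness and stability of entropy solutions to the 1D Euler-alignment system for every radially nonincreasing communication protocol with $\int_0^1r^2\phi(r)\dd r<\infty$. The initial density is any compactly supported probability measure, and the initial velocity is only bounded. For $\phi=|x|^{-s}$, this extends the theory of Leslie and Tan from $s<1$ to $s<3$, and so covers the whole fractional range. For $1\le s<3$, the Cucker--Smale dynamics converge to the entropy solution along every bounded, weakly convergent sequence of initial data, with an algebraic rate if $s>1$. The condition on $\phi$ is sharp: whenever it fails, the mean-field limit depends on the approximating sequence. The selection principle is a scalar law whose flux may be infinite on a dense set.
\end{abstract}

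\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the one-dimensional Euler-alignment system
\begin{equation}\label{e:EA}
\begin{cases}
\p_t\rho+\p_x(\rho u)=0,\\[2pt]
\p_t(\rho u)+\p_x(\rho u^2)=\displaystyle\int_\R\phi(x-y)\big(u(y,t)-u(x,t)\big)\rho(x,t)\rho(y,t)\dd y .
\end{cases}
\end{equation}
The initial density $\rho^0$ lies in $\cP_c(\R)$, the set of compactly supported probability measures, and the initial velocity $u^0$ lies in $L^\infty(\mathrm d\rho^0)$. We write $P=\rho u$. The \emph{communication protocol} $\phi\ge0$ is even, and it is finite and nonincreasing on $(0,\infty)$. The model case is $\phi=|x|^{-s}$, which is called \emph{weakly singular} for $0<s<1$ and \emph{strongly singular} for $s\ge1$. For $1<s<3$, the alignment force is a weighted fractional Laplacian of order $s-1$.

Leslie and Tan \cite{LT} established wellposedness for these data when $\phi$ is locally integrable. We replace local integrability by the L\'evy condition
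\begin{equation}\label{e:L}\tag{L}
\Lambda(1)<\infty,\qquad\text{where}\quad \Lambda(r):=\int_0^r\varrho^2\phi(\varrho)\dd\varrho .
\end{equation}
A few statements also use the doubling condition
\begin{equation}\label{e:D}\tag{D}
\phi(r)\le C\phi(2r)\qquad\text{for all small }r>0 .
\end{equation}

\subsection{The particle model}
System \eqref{e:EA} is the hydrodynamic counterpart of the Cucker--Smale system \cite{CS}
\begin{equation}\label{e:CS}
\dot x_i=v_i,\qquad \dot v_i=\sum_{j:\,x_j\ne x_i}m_j\phi(x_j-x_i)(v_j-v_i),\qquad \sum_i m_i=1 .
\end{equation}
If $\phi$ is integrable near $0$, particles can collide. As in \cite{LT}, they then stick together and conserve momentum. Strongly singular protocols prevent collisions \cite{CCMP}, so no collision rule is needed. The mean-field problem asks whether the solutions of \eqref{e:CS} converge whenever their initial data do.

\subsection{Existing wellposedness theory}
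For locally integrable $\phi$, the selection principle of \cite{LT} is the entropy condition for a scalar balance law, in the spirit of Brenier and Grenier \cite{BG}. Galtung \cite{G} identified this solution with a gradient flow, following Natile and Savar\'e \cite{NS}, and extended it to data with finite second moment and kinetic energy. Poisson forces were added in \cite{LT2}, and unidirectional flows in higher dimensions were treated in \cite{AL}. Choi and Zhang \cite{CZ} proved a mean-field limit for the weakly singular model without sticking. All of these works require $\phi$ to be locally integrable.

For $1<s<3$, smooth periodic solutions without vacuum are global \cite{DKRT,ST}, and \cite{Les} treats weak solutions whose density is bounded above and below. A single point of vacuum can lead to a singularity \cite{Tan,AC}. Cygan and Karch \cite{CK} constructed weak solutions with bounded density and vacuum, under constraints on the initial velocity. The closest result for general data is due to Fabisiak and Peszek \cite{FP}. For $1\le s<2$, they obtain a weak solution as the limit of a suitable sequence of particle solutions. They do the same for $s=2$ provided that the limit has no atoms. Their argument is by compactness and does not give uniqueness. To our knowledge, no uniqueness or stability theorem for general data was known for any $s\ge1$, and no existence theorem for $s>2$.

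\subsection{A scalar law with an infinite flux}
The integrable theory rests on the transported quantity $\psi=u+\Phi*\rho$, where $\Phi(x)=\int_0^x\phi$; see \cite{CCTT,HPZ,LT}. For a strongly singular protocol and a general measure, $\psi$ is not a function. Its primitive in the mass variable still makes sense, because it can be written as a bounded function plus the integral of a \emph{positive} kernel. This primitive may be $+\infty$ on a dense set. Under \eqref{e:L}, however, the maximal theorem shows that it is finite at Lebesgue almost every point in space. We compare two solutions level set by level set, and the coarea formula ensures that only such points are used.

\subsection{Main results and structure of the paper}
We prove the following; precise statements are given in the sections indicated.
\begin{itemize}
\item \textbf{Existence, uniqueness and stability.}
\begin{itemize}
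\item Under \eqref{e:L} alone, all data have a unique global entropy solution. It is a limit of particle solutions and satisfies an explicit stability bound (Theorem~\ref{t:main}). For integrable $\phi$ it is the solution of \cite{LT}.
\item It satisfies the energy inequality, and it solves \eqref{e:EA} in distributions whenever the alignment term converges absolutely. This holds for all data if $s\le2$, and for all bounded initial densities if $s<3$. Conversely, every weak solution with bounded density is the entropy solution (Theorem~\ref{t:EA}).
\end{itemize}
\item \textbf{The mean-field limit} (Theorem~\ref{t:MF}).
\begin{itemize}
\item For non-integrable protocols satisfying \eqref{e:D}, the mean-field limit holds for all bounded, weakly convergent data \emph{if and only if} \eqref{e:L} holds.
\item For $1<s<3$, the solution is H\"older continuous with respect to the data in a weak metric. This gives algebraic rates for deterministic and random particle data.
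\end{itemize}
\item \textbf{Long-time behavior.} Entropy solutions flock if $\phi$ has a fat tail (Theorem~\ref{t:flock}).
\end{itemize}

Three limitations should be noted. For $2<s<3$ and data with $\iint_{x\ne y}|x-y|^{2-s}\dd\rho^0\dd\rho^0=\infty$, we obtain the momentum balance only in the integrated form \eqref{e:scalar}. We do not claim uniqueness among all weak solutions of unbounded density. Finally, our H\"older exponent is not explicit.

\subsubsection*{Outline of the paper}
Section~\ref{s:law} introduces the scalar law and its entropy conditions, and Section~\ref{s:particles} verifies them for particles. Section~\ref{s:WP} contains the wellposedness theory. Section~\ref{s:EA} returns to \eqref{e:EA}. Sections~\ref{s:MF} and \ref{s:flock} treat the mean-field limit and flocking.

\section{Derivation of the scalar law and entropy conditions}\label{s:law}

\subsection{Mass coordinates}
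Fix $T>0$, a bound $B$ for the velocities, and $R$ so large that $\supp\rho^0\subset[-R+BT,R-BT]$. Let $\rho(t)\in\cP([-R,R])$ be a weakly continuous solution of the continuity equation with $|u|\le B$. Put
\[
M(x,t)=\rho(t)\big((-\infty,x]\big),\quad Q(x,t)=P(t)\big((-\infty,x]\big),\quad X(m,t)=\inf\{x:M(x,t)>m\}.
\]
We call $m\in(0,1)$ a \emph{label}. Since $|\p_tM|\le B\p_xM$, the function $X$ is $B$-Lipschitz in $t$. Let $V=\p_tX$.

Conversely, let $X$ be nondecreasing in $m$ and $B$-Lipschitz in $t$. A nonnegative Lipschitz function has zero derivative almost everywhere on its zero set. Hence, for a.e.\ $t$, $V$ is a.e.\ constant on each interval where $X$ is constant. Thus $V=u\circ X$ for some $u$, and $\rho=X_\#\mathrm dm$, $P=X_\#(V\mathrm dm)$ solve the continuity equation. As $\rho$ determines $P$, the two descriptions are equivalent.

We write $X^0$ for the quantile function of $\rho^0$, and $V^0=u^0\circ X^0$. The symbols $\|\cdot\|$ and $\ip\cdot\cdot$ refer to $L^2(0,1)$. The Wasserstein distances are $\cW_p(\rho,\wt\rho)=\|X-\wt X\|_{L^p}$. For a function $G$ of the label, we write $\Delta G=G(b)-G(a)$. Unless another domain is shown, $\iint$ denotes integration over $0<a<b<1$.

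\subsection{The scalar law}
Distances larger than $2R$ do not occur, so we may set $\phi=0$ beyond $2R$. Define
\[
K(r)=1+\int_r^\infty\phi(\varrho)\dd\varrho,\qquad r\ge0 .
\]
This is a continuous, convex, nonincreasing function with values in $[1,\infty]$. It is finite at $0$ exactly when $\phi$ is integrable.

A \emph{state} is a pair $(X,V)$ with $X:(0,1)\to[-R,R]$ nondecreasing and $|V|\le B$. For $m\in[0,1]$, set
\begin{equation}\label{e:S}
U(m)=\int_0^mV,\qquad I(m)=\iint_{a<m<b}K(\Delta X),\qquad S=U+I .
\end{equation}
By Fatou's lemma, $S:[0,1]\to(-\infty,\infty]$ is lower semicontinuous. For a smooth solution, the momentum to the left of a label changes only through interactions across that label:
\[
\p_tU(m)=\iint_{a<m<b}\phi(\Delta X)\Delta V=-\p_tI(m).
\]
So $S$ is conserved. We define the \emph{flux} $A$ to be the function $S$ of the initial state $(X^0,V^0)$. Since $U(M(x))=Q(x)$, the identity $S=A$ leads to
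\begin{equation}\label{e:scalar}
Q=A(M)-\iint_{y\le x<z}K(z-y)\dd\rho(y)\dd\rho(z),\qquad \p_tM+\p_xQ=0 .
\end{equation}
A nonlocal equation for the primitive of the density was also used in \cite{BKM}, for the fractional porous medium equation, which corresponds to $\psi\equiv0$.

\subsection{Entropy conditions}
\begin{definition}\label{d:ent}
A state is \emph{admissible} for $A$ if
\begin{equation}\label{e:ent}
S(m)\le A(m)\ \text{ for all }m\in[0,1],\qquad S(M(x))=A(M(x))\ \text{ for a.e. }x\in\R .
\end{equation}
A solution of the continuity equation as above is an \emph{entropy solution} with data $(\rho^0,u^0)$ if $X(0)=X^0$ and $(X(t),V(t))$ is admissible for $A$ for a.e.\ $t$.
\end{definition}

Adding a constant to $K$ adds the same multiple of $m(1-m)$ to $S$ and to $A$. The definition therefore does not depend on $R$. The Stieltjes measure $\mathrm dX$ is the image under $M$ of Lebesgue measure on $(X(0+),X(1-))$. So the equality in \eqref{e:ent} says that $S=A$ holds $\mathrm dX$-a.e., and that $U(1)=A(1)$.

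If $K(0)<\infty$, then $\Phi=K(0)-K$ on $[0,\infty)$, and $A-K(0)m(1-m)$ is the flux of \cite{LT}, up to a shift of $m$. At an atom, \eqref{e:ent} then gives their Rankine--Hugoniot and Oleinik conditions.

For $\delta>0$, let $K_\delta(r)=K(\max\{r,\delta\})$. Define $I_\delta$ and $S_\delta$ by \eqref{e:S} with $K_\delta$ in place of $K$, and let $J_\delta=I-I_\delta\ge0$. Then $I_\delta$ is $K(\delta)$-Lipschitz in $m$, and $S_\delta$ is $(B+K(\delta))$-Lipschitz. The next lemma is where \eqref{e:L} enters.

\begin{lemma}\label{l:max}
Assume \eqref{e:L}. Let $\nu$ be a finite positive measure, and let $\nu^*(x)=\sup_{r>0}\nu((x-r,x+r))/2r$. Then
\begin{equation}\label{e:max1}
\iint_{y\le x<z}(K-K_\delta)(z-y)\dd\nu(y)\dd\nu(z)\le\Lambda(\delta)\,\nu^*(x)^2 .
\end{equation}
Consequently, for every state and every $\kappa>0$,
\begin{equation}\label{e:max2}
\big|\{x:J_\delta(M(x))>\kappa\}\big|\le2\sqrt{\Lambda(\delta)/\kappa},\qquad
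\int_\R\min\{J_\delta(M(x)),\kappa\}\dd x\le4\sqrt{\kappa\Lambda(\delta)} .
\end{equation}
In particular, $I$ is finite $\mathrm dX$-a.e.
\end{lemma}

\begin{proof}
We have $(K-K_\delta)(z-y)=\int_0^\delta\phi(r)\mathbf 1_{z-y<r}\dd r$. So the left side of \eqref{e:max1} is at most
\[
\int_0^\delta\phi(r)\,\nu((x-r,x])\,\nu((x,x+r))\dd r\le\int_0^\delta\phi(r)\,r^2\nu^*(x)^2\dd r .
\]
The Hardy--Littlewood inequality $|\{\nu^*>\kappa\}|\le2\nu(\R)/\kappa$, with $\nu=\rho$, gives the first bound in \eqref{e:max2}. The second follows by integrating the first.
\end{proof}

\section{The Cucker--Smale dynamics as entropy solutions}\label{s:particles}

Consider atomic data with positions $x_1^0<\dots<x_N^0$, and let $\theta_k=m_1+\dots+m_k$. Condition \eqref{e:L} is not needed in this section.

\begin{proposition}\label{p:particles}
The dynamics \eqref{e:CS}, with sticky collisions if $K(0)<\infty$, define an entropy solution. The velocities stay in the convex hull of their initial values. If $K(0)=\infty$, there are no collisions and $S(t)=A$ for all $t$.
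\end{proposition}

\begin{proof}
While the positions are distinct, \eqref{e:CS} is equivalent to
\begin{equation}\label{e:first}
\sum_{i\le k}m_i\dot x_i+\sum_{i\le k<j}m_im_jK(x_j-x_i)=A(\theta_k),\qquad k=1,\dots,N .
\end{equation}
This is the first-order reduction of \cite{HPZ}, summed over $i\le k$, and it is a locally Lipschitz system. The maximum principle for the velocities follows from \eqref{e:CS}. Hence $m_km_{k+1}K(x_{k+1}-x_k)\le A(\theta_k)+B$. If $K(0)=\infty$, the gaps therefore stay bounded below. In that case $S=A$ at each $\theta_k$ by \eqref{e:first}, and $S=A=\infty$ between the $\theta_k$.

If $K(0)<\infty$, we argue as in \cite[Section 3]{LT}. The function $S-K(0)m(1-m)$ is piecewise linear, with slopes $\psi_i=v_i+\sum_jm_j\Phi(x_i-x_j)$. These are constant between collisions. Just before a collision, the $v_i$ of the colliding particles, and hence their $\psi_i$, are nonincreasing in $i$. The collision replaces them by their weighted mean, so a concave piece of the graph is replaced by its chord. Thus $S$ can only decrease inside a cluster, and it is unchanged elsewhere. Since $M$ takes no values inside a cluster, \eqref{e:ent} holds.
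\end{proof}

\section{Wellposedness of the scalar law}\label{s:WP}

Recall that $A_n$ \emph{$\Gamma$-converges} to $A$ if, for each $m$, we have $\liminf A_n(m_n)\ge A(m)$ for all sequences $m_n\to m$, and $A_n(m_n)\to A(m)$ for some such sequence. We denote the Lipschitz envelope of a flux by
\[
A^L(m)=\min_{m'\in[0,1]}\big\{A(m')+L|m-m'|\big\}.
\]

\begin{theorem}\label{t:main}
Assume \eqref{e:L}. Let $\rho^0\in\cP_c(\R)$, $u^0\in L^\infty(\mathrm d\rho^0)$ and $T>0$.
\begin{itemize}
\item[(a)] \emph{(Existence and uniqueness)} There is a unique entropy solution on $[0,T]$. It satisfies $|u|\le\|u^0\|_{L^\infty}$.
\item[(b)] \emph{(Approximability)} Let $(\rho_n,u_n)$ be entropy solutions with common bounds $R,B$. Suppose that $\rho_n^0\rightharpoonup\rho^0$ and that their fluxes $A_n$ $\Gamma$-converge to $A$. Then
\begin{equation}\label{e:conv}
\sup_{t\le T}\cW_2(\rho_n(t),\rho(t))\to0,\qquad P_n(t)\overset{*}{\rightharpoonup}P(t)\quad\text{for a.e. }t .
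\end{equation}
There is always such a sequence consisting of solutions of \eqref{e:CS}.
\item[(c)] \emph{(Stability)} Let $\wt\rho$ be another entropy solution with the bounds $R,B$ and flux $\wt A$. For every $\delta>0$, with $L=B+K(\delta)$,
\begin{equation}\label{e:stab}
\cW_2^2(\rho(t),\wt\rho(t))\le\cW_2^2(\rho^0,\wt\rho^0)+t\Big(20R\,\|A^L-\wt A^L\|_{L^\infty}+16\sqrt{2B\Lambda(\delta)}\Big).
\end{equation}
\end{itemize}
\end{theorem}

\subsection{Existence and approximability}

\begin{lemma}\label{l:closed}
Let $(X_n,V_n)$ be admissible for $A_n$. Suppose that $X_n\to X$ a.e., that $V_n\rightharpoonup V$ in $L^2$, and that $A_n$ $\Gamma$-converges to $A$. Then $(X,V)$ is admissible for $A$.
\end{lemma}

\begin{proof}
We have $U_n\to U$ and $S_{n,\delta}\to S_\delta$ uniformly. Given $m$, choose $m_n\to m$ with $A_n(m_n)\to A(m)$. Fatou's lemma gives $S(m)\le\liminf S_n(m_n)\le A(m)$.

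For a.e.\ $x$, we have $M_n(x)\to M(x)$, and therefore
\[
A(M(x))\le\liminf_nS_n(M_n(x))\le S(M(x))+\liminf_nJ_{n,\delta}(M_n(x)).
\]
Fatou's lemma and \eqref{e:max2} give $\int\min\{(A-S)(M(x)),1\}\dd x\le4\sqrt{\Lambda(\delta)}$. Now let $\delta\to0$.
\end{proof}

\subsubsection*{Step 1: Atomic approximation}
Choose a countable dense set $\Theta\subset[0,1]$ containing $0$ and $1$, such that the graph of $A$ over $\Theta\cap\{A<\infty\}$ is dense in its graph over $\{A<\infty\}$. Use the first $N$ points of $\Theta$ to partition $(0,1)$ into cells. Let $X_N^0$ and $V_N^0$ be the cell averages of $X^0$ and $V^0$. Two cells with the same position lie in one atom of $\rho^0$, so they have the same velocity and can be merged. This defines atomic data, with $X_N^0\to X^0$ a.e.\ and $U_N^0\to U^0$ uniformly.

Fatou's lemma gives $\liminf A_N(m_N)\ge A(m)$ whenever $m_N\to m$. Since $K$ is convex, Jensen's inequality gives $A_N\le A$ at every partition point. By the choice of $\Theta$ and a diagonal argument, $A_N$ $\Gamma$-converges to $A$. Proposition~\ref{p:particles} provides the corresponding entropy solutions, with $B=\|u^0\|_{L^\infty}$.

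\subsubsection*{Step 2: Passing to the limit}
Take any sequence as in (b). By the theorems of Helly and Arzel\`a--Ascoli, a subsequence satisfies $X_n\to X$ in $C([0,T];L^2)$. Then $V_n\rightharpoonup V=\p_tX$ weakly in $L^2((0,1)\times(0,T))$.

Fix $t$ such that all the states $(X_n(t),V_n(t))$ are admissible. Let $\mathcal C_t\subset C([0,1])$ be the set of primitives of those $W$ for which $(X(t),W)$ is admissible for $A$. It is closed and convex. By Lemma~\ref{l:closed}, the distance from $U_n(t)$ to $\mathcal C_t$ tends to $0$. By Mazur's lemma, convex combinations of tails of $(V_n)$ converge to $V(t)$ in $L^2(0,1)$ for a.e.\ $t$. Hence $U(t)\in\mathcal C_t$ for a.e.\ $t$, and $X$ is an entropy solution.

By \eqref{e:ent}, all elements of $\mathcal C_t$ take the same value at $M(x,t)$ for a.e.\ $x$. Thus $Q_n(t)\to Q(t)$ a.e., which gives $P_n(t)\overset{*}{\rightharpoonup}P(t)$. This proves existence. Once uniqueness is known, the whole sequence converges and (b) follows.

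\begin{remark}
Suppose $K(0)<\infty$. The $A_N$ are then uniformly Lipschitz, so $A_N\to A$ uniformly. The particle solutions solve the balance law of \cite{LT} in the entropy sense \cite[Theorem 4.1]{LT}. The passage to the limit in \cite[Section 5.1, Step 3]{LT} uses only uniform convergence of the fluxes and $L^1$ convergence of $M_N$. So our solution coincides with theirs.
\end{remark}

\subsection{Uniqueness and stability}
For two states, put $Z=X-\wt X$ and
\[
\cB(X,\wt X)=\iint\big(K(\Delta\wt X)-K(\Delta X)\big)\,\Delta Z\ \in[0,\infty].
\]
The integrand is nonnegative, and it is taken to be $0$ where $\Delta Z=0$. For a state that is admissible for $A$, define the \emph{defect} $\lambda\ge0$ by $\lambda=A-S$ where $A<\infty$, and $\lambda=0$ elsewhere.

Part (i) below is a form of the monotonicity behind the gradient flow of \cite{G}. The new point is that it needs no integrability of $I$ or $A$.

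\begin{lemma}\label{l:mono}
Let $(X,V)$ and $(\wt X,\wt V)$ be admissible for $A$ and $\wt A$, respectively.
\begin{itemize}
\item[(i)] If $A=\wt A$, then
\begin{equation}\label{e:mono}
\ip{V-\wt V}{Z}+\cB(X,\wt X)+\int\wt\lambda\dd X\le0 .
\end{equation}
\item[(ii)] In general, with $L=B+K(\delta)$ and $\omega=\|A^L-\wt A^L\|_{L^\infty}$,
\[
\ip{V-\wt V}{Z}\le10R\omega+8\sqrt{2B\Lambda(\delta)} .
\]
\end{itemize}
\end{lemma}

\begin{proof}
For $|c|<2R$, let $g_c=\mathbf 1_{\{Z>c\}}$, so that $\int g_c\dd c=Z+2R$. We use the coarea formula \cite[Theorem 3.40]{AFP}. For a.e.\ $c$, the function $g_c$ has finitely many jumps, at labels $m_j$ and with signs $\e_j=\pm1$. Moreover,
\begin{equation}\label{e:coarea}
\int(\mathrm dg_c)^+\dd c=(\mathrm dZ)^+\le\mathrm dX,\qquad
\int(\mathrm dg_c)^-\dd c=(\mathrm dZ)^-\le\mathrm d\wt X .
\end{equation}
By \eqref{e:ent} and Lemma~\ref{l:max}, it follows that for a.e.\ $c$,
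\begin{equation}\label{e:good}
S=A<\infty\ \text{ at every upward jump},\qquad \wt S=\wt A<\infty\ \text{ at every downward jump}.
\end{equation}
Note that $\Delta g_c=\sum_j\e_j\mathbf 1_{a<m_j<b}$ a.e. Integrating by parts, we obtain
\begin{equation}\label{e:level}
\int_0^1g_c(V-\wt V)+\iint\big(K_\delta(\Delta\wt X)-K_\delta(\Delta X)\big)\Delta g_c
=g_c(1-)(U-\wt U)(1)+\sum_j\e_j(\wt S_\delta-S_\delta)(m_j).
\end{equation}
The double integrand is nonnegative, because each factor either vanishes or has the sign of $\Delta Z$.

(i) By \eqref{e:good} and the inequalities $S,\wt S\le A$, both $I$ and $\wt I$ are finite at every $m_j$. So \eqref{e:level} holds with $K$ in place of $K_\delta$, and all its integrals converge absolutely. Its right side is then $-\sum_{\e_j=1}\wt\lambda(m_j)-\sum_{\e_j=-1}\lambda(m_j)$. Integrate in $c$, using Tonelli's theorem and $\int(V-\wt V)=0$. This gives
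\[
\ip{V-\wt V}{Z}+\cB(X,\wt X)+\int\wt\lambda\,(\mathrm dZ)^+\le0 .
\]
Since $\mathrm dX\le(\mathrm dZ)^++\mathrm d\wt X$ and $\wt\lambda=0$ $\mathrm d\wt X$-a.e., \eqref{e:mono} follows.

(ii) The function $\wt S_\delta$ is $L$-Lipschitz and lies below $\wt A$. Hence $\wt S_\delta\le\wt A^L\le A+\omega$. At an upward jump, \eqref{e:good} therefore gives $\wt S_\delta-S_\delta\le\omega+J_\delta$. In the same way, $S_\delta-\wt S_\delta\le\omega+\wt J_\delta$ at a downward jump, and $|(U-\wt U)(1)|\le\omega$.

Drop the double integral in \eqref{e:level}. The remaining left side is at most $2B$, so we may truncate each term on the right:
\[
\int_0^1g_c(V-\wt V)\le\omega+\sum_{\e_j=1}\big(\omega+\min\{J_\delta(m_j),2B\}\big)+\sum_{\e_j=-1}\big(\omega+\min\{\wt J_\delta(m_j),2B\}\big).
\]
Integrate in $c$. The measures $\mathrm dX$ and $\mathrm d\wt X$ have mass at most $2R$. So \eqref{e:coarea} and \eqref{e:max2} give
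\[
\ip{V-\wt V}{Z+2R}\le8R\omega+8\sqrt{2B\Lambda(\delta)} .
\]
Finally, $2R\,|\int(V-\wt V)|\le2R\omega$.
\end{proof}

For two entropy solutions, $\frac{\mathrm d}{\mathrm dt}\|X-\wt X\|^2=2\ip{V-\wt V}{X-\wt X}$. Part (i) gives uniqueness, and part (ii) gives \eqref{e:stab}. This completes the proof of Theorem~\ref{t:main}.

\begin{remark}
If $K(0)<\infty$, we may take $\delta=0$, and then $A^L=A$. So \eqref{e:stab} involves only $\|A-\wt A\|_{L^\infty}$, whereas \cite[Theorem 5.1(c)]{LT} uses the Lipschitz seminorm. Compare \cite{BP} for local conservation laws.
\end{remark}

\section{The entropic selection principle for the Euler-alignment system}\label{s:EA}

\begin{definition}
A solution of the continuity equation as in Section~\ref{s:law}, with $\rho(0)=\rho^0$, is a \emph{weak solution} of \eqref{e:EA} if
\begin{equation}\label{e:abs}
\int_0^T\!\!\iint_{x\ne y}|x-y|\,\phi(x-y)\,|u(x)-u(y)|\dd\rho\dd\rho\dd t<\infty
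\end{equation}
and, for all $f\in C_c^\infty(\R\times[0,T))$,
\begin{multline}\label{e:weak}
\int_0^T\!\!\int u\,(\p_tf+u\p_xf)\dd\rho\dd t+\int u^0f(\cdot,0)\dd\rho^0\\
=\frac12\int_0^T\!\!\iint_{x\ne y}\phi(x-y)\big(u(x)-u(y)\big)\big(f(x)-f(y)\big)\dd\rho\dd\rho\dd t .
\end{multline}
\end{definition}

Condition \eqref{e:abs} says that the right side of \eqref{e:weak} converges absolutely for all $f$.

\begin{theorem}\label{t:EA}
Assume \eqref{e:L}, and let $(\rho,u)$ be the entropy solution.
\begin{itemize}
\item[(a)] Outside a null set of times, $V(t)\to V^0$ in $L^2$ as $t\to0$, and
\begin{equation}\label{e:energy}
\int u^2\dd\rho(t)+\int_0^t\!\!\iint_{x\ne y}\phi(x-y)|u(x)-u(y)|^2\dd\rho\dd\rho\dd t'\le\int|u^0|^2\dd\rho^0 .
\end{equation}
\item[(b)] If $K(0)=\infty$, then $X(t)$ and $X^0$ have the same intervals of constancy for every $t$. Thus atoms neither form nor split.
\item[(c)] If \eqref{e:abs} holds, then $(\rho,u)$ is a weak solution. Condition \eqref{e:abs} holds for all data if $r^2\phi(r)$ is bounded near $0$. It also holds if $\phi$ satisfies \eqref{e:D} and
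\begin{equation}\label{e:riesz}
\iint_{x\ne y}|x-y|^2\phi(x-y)\dd\rho^0\dd\rho^0<\infty ,
\end{equation}
which is the case for every bounded density $\rho^0$.
\item[(d)] Any weak solution with the same data and with density in $L^\infty(\R\times(0,T))$ equals $(\rho,u)$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The initial state is admissible for $A$. So \eqref{e:mono} gives, for a.e.\ $t$,
\begin{equation}\label{e:t0}
\cB(X^0,X(t))\le\ip{V^0-V(t)}{X(t)-X^0}\le2B^2t .
\end{equation}
In particular $\ip{V(t)}{X(t)-X^0}\le\|V^0\|\,\|X(t)-X^0\|$, and hence $\|X(h)-X^0\|\le h\|V^0\|$. Put
\[
N_h(t)=\cB(X(t),X(t+h))+\int\lambda(t+h)\dd X(t).
\]
Apply \eqref{e:mono} to the states at times $t$ and $t+h$, and integrate in time:
\begin{equation}\label{e:Nh}
\tfrac12\|X(t+h)-X(t)\|^2+\int_0^tN_h\le\tfrac12h^2\|V^0\|^2 .
\end{equation}
Where $\Delta X>0$, the chain rule gives $\p_tK(\Delta X)=-\phi(\Delta X)\Delta V$ a.e. Dividing \eqref{e:Nh} by $h^2$ and applying Fatou's lemma, we obtain \eqref{e:energy}.

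Let $W$ be a weak limit of $V(t)$ as $t\to0$, through times at which \eqref{e:ent} and \eqref{e:energy} hold. By Lemma~\ref{l:closed}, $(X^0,W)$ is admissible for $A$, so $X^0_\#(W\mathrm dm)=P^0$. As $V^0$ is a function of $X^0$, this gives $\ip W{V^0}=\|V^0\|^2$. Together with $\|V(t)\|\le\|V^0\|$, it implies $\|V(t)-V^0\|\to0$.

(b) If $K(0)=\infty$, the integrand of $\cB(X^0,X(t))$ is infinite wherever exactly one of $\Delta X^0$ and $\Delta X(t)$ vanishes. By \eqref{e:t0} and Fatou's lemma, such pairs form a null set for every $t$.

(c) Let $w=\Delta X\,\phi(\Delta X)\,|\Delta V|\,\mathbf 1_{\Delta X>0}$, which is integrable by \eqref{e:abs}. Write $r=\Delta X(t)$ and $r'=\Delta X(t+h)$. For $r>0$, the inequality $r\le\min\{r,r'\}+|r'-r|$ gives
\begin{equation}\label{e:dom}
r\,|K(r')-K(r)|\le\int_t^{t+h}w\dd t'+\big(K(r)-K(r')\big)(r'-r).
\end{equation}
Here we used $\min\{r,r'\}\,|K(r')-K(r)|\le|\int_r^{r'}\varrho\phi(\varrho)\dd\varrho|\le\int_t^{t+h}w\dd t'$.

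Let $F(m,t)=f(X(m,t),t)$. Then $|\mathrm dF(t)|\le C\,\mathrm dX(t)$ and $|\Delta F(t)|\le Cr$. For $\mathrm dX(t)$-a.e.\ label, $A$ is finite and
\[
U(t)-U(t+h)=I(t+h)-I(t)+\lambda(t+h).
\]
Integrate this against $\mathrm dF(t)$. Fubini's theorem applies by \eqref{e:dom}, and we find
\begin{equation}\label{e:diffq}
\ip{V(t+h)-V(t)}{F(t)}=\iint_{r>0}\big(K(r')-K(r)\big)\Delta F(t)+\int\lambda(t+h)\dd F(t).
\end{equation}
Divide by $h$, integrate in $t$, and let $h\to0$.

The last term of \eqref{e:diffq} contributes $O(h)$ by \eqref{e:Nh}. The integrand of the double integral tends a.e.\ to $-\phi(\Delta X)\Delta V\Delta F$. By \eqref{e:dom} and \eqref{e:Nh}, it is dominated by functions that converge in $L^1$ to $Cw$. So the right side tends to $-\int_0^T\iint_{\Delta X>0}\phi(\Delta X)\Delta V\Delta F\dd t$. On the left, move the difference quotient onto $F$ and use (a). The limit is $-\int_0^T\ip V{\p_tF}\dd t-\ip{V^0}{F(0)}$. Since $\p_tF=\p_tf+V\p_xf$, this proves \eqref{e:weak}.

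By \eqref{e:energy} and the Cauchy--Schwarz inequality, \eqref{e:abs} holds if the integral in \eqref{e:riesz}, evaluated at $\rho(t)$, is bounded on $[0,T]$. This is clear if $r^2\phi(r)$ is bounded. Otherwise $K(0)=\infty$, and we assume \eqref{e:D} and \eqref{e:riesz}. Let $H(r)=\int_r^{2r}\sqrt\phi$. Then
\[
|H'|\le\sqrt\phi,\qquad H(r)\le r\sqrt{\phi(r)}\le C(1+H(r)).
\]
By (b), almost every pair with $\Delta X(t)>0$ has $\Delta X^0>0$. For such a pair,
\[
H(\Delta X(t))\le H(\Delta X^0)+\int_0^t\sqrt{\phi(\Delta X)}\,|\Delta V|\,\mathbf 1_{\Delta X>0}\dd t' .
\]
The right side is bounded in $L^2(\mathrm da\,\mathrm db)$ by \eqref{e:riesz} and \eqref{e:energy}, as required. For a bounded density, the integral in \eqref{e:riesz} is at most $2\|\rho^0\|_{L^\infty}\Lambda(2R)$.

(d) Let $(\rho,u)$ now denote a weak solution with bounded density. Then $M$ is Lipschitz and $\p_tM+u\p_xM=0$ $\rho$-a.e. By mollification and \eqref{e:abs}, identity \eqref{e:weak} extends to Lipschitz test functions. Take $f=\chi(t)g(M)$ with $g\in C^1([0,1])$. Since $\Delta X\ge(b-a)/\|\rho\|_{L^\infty}$, we obtain for a.e.\ $t$
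\[
\ip{V(t)-V^0}{g}=-\int_0^t\!\!\iint\phi(\Delta X)\Delta V\Delta g\dd t'=\int_0^1\big(I(t)-I(0)\big)g'\dd m .
\]
The choice $g=1$ gives $U(1,t)=A(1)$. Integrating by parts then gives $S(t)=A$ for a.e.\ $m$. By \eqref{e:max1}, $J_\delta\le\Lambda(\delta)\|\rho\|^2_{L^\infty}$, so $S(t)$ and $A$ are continuous. They therefore agree everywhere, and Theorem~\ref{t:main}(a) applies.
\end{proof}

In particular, every solution with bounded, compactly supported density and Lipschitz velocity is the entropy solution.

\section{The mean-field limit}\label{s:MF}

We measure the distance between two sets of data by
\[
\sd=\int_{-R-1}^{R+1}\big(|M^0-\wt M^0|+|Q^0-\wt Q^0|\big)\dd x .
\]
For data with common bounds $R,B$, it metrizes the weak-$*$ convergence of $(\rho^0,P^0)$.

\begin{theorem}\label{t:MF}
Let $\phi$ be non-integrable at the origin.
\begin{itemize}
\item[(a)] \emph{(Convergence)} Assume \eqref{e:L} and \eqref{e:D}. Suppose that data with common bounds $R,B$ satisfy $\rho_n^0\overset{*}{\rightharpoonup}\rho^0$ and $P_n^0\overset{*}{\rightharpoonup}P^0$. Then the entropy solutions converge as in \eqref{e:conv}. This applies in particular to solutions of \eqref{e:CS}.
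\item[(b)] \emph{(Rate)} Assume $c^{-1}r^{-s}\le\phi(r)\le cr^{-s}$ on $(0,1)$, with $1<s<3$. There are $\gamma\in(0,1]$ and $C$, depending only on $\phi,R,B,T$, such that any two entropy solutions satisfy
\[
\sup_{t\le T}\cW_2(\rho(t),\wt\rho(t))\le C\sd^{\gamma}.
\]
\item[(c)] \emph{(Sharpness)} Assume that \eqref{e:L} fails. There are two sequences of particle data, with common bounds and the same weak-$*$ limit, such that for each $t>0$ the two sequences of densities given by \eqref{e:CS} have no common limit point.
\end{itemize}
\end{theorem}

\begin{corollary}
Let $\phi$ be as in \textup{(b)}, and let $\rho_N$ be the density of a solution of \eqref{e:CS} with $N$ particles of mass $1/N$. Particles with the same initial position are merged.
\begin{itemize}
\item[(i)] If the data are the averages of $(X^0,V^0)$ over $N$ equal cells, then $\sup_{t\le T}\cW_2(\rho_N,\rho)\le CN^{-\gamma}$.
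\item[(ii)] Let the data be independent samples from a compactly supported probability measure on $\R_x\times\R_v$, with density $\rho^0$ and momentum $P^0$. Then $\mathbb E\sup_{t\le T}\cW_2(\rho_N,\rho)\le CN^{-\gamma/2}$.
\end{itemize}
\end{corollary}

\begin{proof}
In case (i), $|M_N^0-M^0|\le1/N$ and $|Q_N^0-Q^0|\le B/N$. In case (ii), these differences have mean zero and variance $O(1/N)$ at each $x$. Apply (b), together with Jensen's inequality in case (ii).
\end{proof}

\subsection{Moving a label}
Weak convergence of the data does not imply pointwise convergence of the fluxes. We show instead that any label can be moved slightly, to a set of positions of positive measure, at little cost in $I$. In this subsection we assume \eqref{e:L}, \eqref{e:D} and $K(0)=\infty$. By \eqref{e:D}, there is $C_0\ge1$ such that $K(r)\le C_0K(2r)$ for all $r>0$.

Fix a state and a label $m\in(0,1)$ with $I(m)<\infty$, and let $x=X(m)$. Define
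\[
\mu_+(r)=|\{b>m:X(b)-x<r\}|,\qquad \mu_-(r)=|\{a<m:x-X(a)<r\}|,\qquad \mu=\min\{\mu_+,\mu_-\},
\]
\[
p(r)=\int_0^1K\big(\max\{|X(a)-x|,r\}\big)\dd a,\qquad \tau(r)=\int_0^r\mu\,|p'| .
\]
Then $p'=-\phi\,(\mu_++\mu_-)$ and $p(2R)=1$. Also $K(r)\mu(r)\le p(r)\le C_0\,p(2r)$. Let $\Sigma_r$ be the set of pairs $a<m<b$ with both $X(a)$ and $X(b)$ at distance less than $r$ from $x$. By Fubini's theorem and doubling,
\begin{equation}\label{e:tau}
\tau(r)\le2\int_0^r\phi\,\mu_+\mu_-\le2C_0\iint_{\Sigma_r}K(\Delta X)\le2C_0I(m),\qquad K(2r)\mu(r)^2\le I(m).
\end{equation}

\begin{lemma}\label{l:move}
For each $r\in(0,2R]$ there is a set $\Xi\subset(x-\frac r2,x+\frac r2)$ with $|\Xi|\ge r/8$ such that, for all $\xi\in\Xi$, we have $|M(\xi)-m|\le\mu(r)$ and
\begin{equation}\label{e:move}
I(M(\xi))+\frac{\tau(r/4)}{2C_0}\le I(m)+E(r),\qquad E(r):=(C_0+1)\mu(r)p(r)+256\,\frac{\mu(r)^2\Lambda(r)}{r^2}.
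\end{equation}
Moreover, $\mu(r)\to0$ and $\liminf E(r)=0$ as $r\to0$.
\end{lemma}

\begin{proof}
By symmetry, assume $\mu(r)=\mu_+(r)$. Let $\nu$ be the image under $X$ of Lebesgue measure on $\{b>m:X(b)-x<r\}$, so that $\nu$ has mass $\mu(r)$. Let $\Xi$ be the set of $\xi\in(x+\frac r4,x+\frac r2)$ with $\nu^*(\xi)\le16\mu(r)/r$. The maximal inequality gives $|\Xi|\ge r/8$. For $\xi\in\Xi$, the label $m'=M(\xi)$ satisfies $0\le m'-m\le\mu(r)$.

The pairs in $\Sigma_{r/4}$ contribute to $I(m)$ but not to $I(m')$. By \eqref{e:tau}, their contribution is at least $\tau(r/4)/2C_0$. The pairs that contribute to $I(m')$ but not to $I(m)$ satisfy $m<a<m'<b$. Those with $X(b)-x\ge r$ have $\Delta X\ge\frac12(X(b)-x)$, so they contribute at most $C_0\mu(r)p(r)$. By \eqref{e:max1}, the others contribute at most $K(r)\mu(r)^2+\Lambda(r)\nu^*(\xi)^2$. This proves \eqref{e:move}.

Since $K(0)=\infty$, \eqref{e:tau} gives $\mu(r)\to0$. For $r<r_1$ we have $\mu(r)p(r)\le\mu(r)p(r_1)+\tau(r_1)$. Letting $r\to0$ and then $r_1\to0$ shows that $\mu p\to0$. Finally, $\int_0^{2R}(\mu/r)^2\dd\Lambda=\int_0^{2R}\mu^2\phi\le\tau(2R)<\infty$, while $\int_0\mathrm d\Lambda/\Lambda=\infty$. Hence $\liminf\mu^2\Lambda/r^2=0$.
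\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:MF}(a)]
By Theorem~\ref{t:main}(b), it suffices to show that $A_n$ $\Gamma$-converges to $A$. All quantities below refer to the initial states. At every point $\xi$ that is not an atom of $\rho^0$, we have $M_n(\xi)\to M(\xi)$ and $Q_n(\xi)\to Q(\xi)$.

Let $m_n\to m$. Fatou's lemma gives $\liminf I_n(m_n)\ge I(m)$. If $m$ is interior to an interval of constancy of $X$, then $I(m)=\infty$, and so $A_n(m_n)\to\infty$. Otherwise, $m$ is a limit of values $M(\xi)$ at points that are not atoms. Since $U_n(M_n(\xi))\to U(M(\xi))$ and the $U_n$ are uniformly Lipschitz, $U_n(m_n)\to U(m)$. In both cases, $\liminf A_n(m_n)\ge A(m)$.

For the upper bound, we may assume $m\in(0,1)$ and $A(m)<\infty$. Given $\eta>0$, Lemma~\ref{l:move} provides a bounded set $\Xi$ of positive measure on which $|M(\xi)-m|\le\eta$ and $A(M(\xi))\le A(m)+\eta$. By \eqref{e:max2}, choose $\delta$ so that $|\{\xi:J_{n,\delta}(M_n(\xi))>\eta\}|<|\Xi|/2$ for all $n$. Write
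\[
A_n(M_n(\xi))=Q_n(\xi)+I_{n,\delta}(M_n(\xi))+J_{n,\delta}(M_n(\xi)).
\]
The sum of the first two terms converges a.e.\ to $S_\delta(M(\xi))\le A(M(\xi))$. So for all large $n$ there is $\xi_n\in\Xi$ with $|M_n(\xi_n)-m|\le2\eta$ and $A_n(M_n(\xi_n))\le A(m)+3\eta$. A diagonal argument finishes the proof.
\end{proof}

\subsection{An algebraic rate}
Let $\phi$ be as in Theorem~\ref{t:MF}(b). On $(0,2R]$ we then have $K(r)\approx r^{1-s}$ and $\Lambda(r)\le Cr^2K(r)$. Hence $E\le C\mu p$. At a general label, $\mu p$ may tend to zero very slowly. At the labels that determine $A^L$, it decays like a power. The proof is a hole-filling argument in the sense of Widman \cite{W}, carried out on the level sets of $p$ rather than on dyadic radii.

\begin{lemma}\label{l:hole}
There are $\beta>0$ and $C$ with the following property. Let $L\ge\max\{B,1\}$ and $m_0\in[0,1]$, and suppose that $m\in(0,1)$ minimizes $A+L|\cdot-m_0|$. Then, for the initial state and the label $m$,
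\[
\mu(r)\big(p(r)+L\big)\le CL^{3/2}r^\beta,\qquad 0<r\le2R .
\]
\end{lemma}

\begin{proof}
Comparison with $A(0)=0$ gives $I(m)\le2L$. Minimality gives $I(m)\le I(m')+2L|m-m'|$ for all $m'$. With $q=p+L$, inequality \eqref{e:move} therefore yields
\begin{equation}\label{e:hole}
\tau(r/4)\le C_1\mu(r)q(r).
\end{equation}
Let $G=2C_0^2$ and $r_0=2R$. For $j\ge1$, let $r_j$ be the largest radius with $q(r_j)=G^jq(r_0)$, as long as such a radius exists. Since $q(r/4)\le C_0^2q(r)$, we have $r_{j+1}\le r_j/4$. Since $\mu$ is nondecreasing,
\begin{equation}\label{e:hole2}
\mu(r_j)q(r_j)\le2\mu(r_j)\big(q(r_j)-q(r_{j-1})\big)\le2\big(\tau(r_{j-1})-\tau(r_j)\big),\qquad j\ge1 .
\end{equation}
Combining this with \eqref{e:hole} gives $\tau(r_{j+1})\le2C_1(\tau(r_{j-1})-\tau(r_{j+1}))$, that is,
\[
\tau(r_{j+1})\le\frac{2C_1}{2C_1+1}\,\tau(r_{j-1}).
\]
By \eqref{e:tau}, $\tau(r_0)\le4C_0L$. So $\tau(r_j)\le CLG^{-\vartheta j}$ for some $\vartheta>0$.

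Given $r$, choose $j$ with $G^jq(r_0)\le q(r)<G^{j+1}q(r_0)$. Then $r\le r_j$, and $q(r_0)\le2L$. Using \eqref{e:hole2} if $j\ge1$, and $\mu\le1$ if $j=0$, we get
\[
\mu(r)q(r)\le CLG^{-\vartheta j}\le CL\,(L/q(r))^\vartheta .
\]
Multiplying by $(\mu q)^\vartheta$ gives $\mu q\le CL\mu^{\vartheta/(1+\vartheta)}$. Finally, $\mu(r)\le CL^{1/2}r^{(s-1)/2}$ by \eqref{e:tau}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:MF}(b)]
We may assume that $\sd$ is small and positive. Let $L=B+K(\delta)$, fix $m_0$, and let $m$ attain the minimum in $A^L(m_0)$. If $m\in\{0,1\}$, then $|A(m)-\wt A(m)|\le\sd$, and so $\wt A^L(m_0)\le A^L(m_0)+\sd$.

Otherwise, for small $r$, Lemmas~\ref{l:move} and \ref{l:hole} give a set $\Xi\subset[-R-1,R+1]$ with $|\Xi|\ge r/8$ on which
\[
A(M(\xi))+L|M(\xi)-m_0|\le A^L(m_0)+CL^{3/2}r^\beta .
\]
Let $\e\in(0,1)$. By Chebyshev's inequality and \eqref{e:max2}, some $\xi\in\Xi$ satisfies
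\[
|M-\wt M|(\xi)+|Q-\wt Q|(\xi)\le C\sd/r,\qquad \wt J_\e(\wt M(\xi))\le C\Lambda(\e)/r^2 .
\]
The kernel $K_\e$ is $\phi(\e)$-Lipschitz and $\|X^0-\wt X^0\|_{L^1}\le\sd$. Hence $|I_\e-\wt I_\e|\le\phi(\e)\sd$. Recall also that $I_\e$ is $K(\e)$-Lipschitz. Using $\wt M(\xi)$ as a competitor in $\wt A^L(m_0)$, we obtain
\[
\wt A^L(m_0)-A^L(m_0)\le C\Big(L^{3/2}r^\beta+(L+\e^{1-s})\frac{\sd}{r}+\e^{-s}\sd+\frac{\e^{3-s}}{r^2}\Big).
\]
Choose $\e=\sd^{1/6}$ and $r=\e^{(3-s)/4}$. Then $r\ge\sd^{1/12}$, and the right side is at most $CL^{3/2}\sd^{\gamma_1}$ for some $\gamma_1\in(0,1]$. The same bound holds with the two sets of data exchanged.

Now take $\delta=\sd^{\gamma_1/6}$. Then $L^{3/2}\le C\delta^{-3}=C\sd^{-\gamma_1/2}$, and $\Lambda(\delta)\le C\delta^{3-s}$. Also $\cW_2^2(\rho^0,\wt\rho^0)\le2R\sd$. So every term on the right of \eqref{e:stab} is bounded by a constant times a positive power of $\sd$.
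\end{proof}

\subsection{Sharpness of the L\'evy condition}
When \eqref{e:L} fails, a chain of particles of vanishing total mass can hold two heavy particles apart.

\begin{proof}[Proof of Theorem~\ref{t:MF}(c)]
Let $\rho^0=\frac12(\delta_0+\delta_1)$ and $u^0(x)=1-2x$. The first sequence is the constant one. By \eqref{e:first}, the distance $D$ between its two particles solves $\dot D=-2+K(D)-K(1)$ with $D(0)=1$. Hence $D(t)<1$ for all $t>0$.

For the second sequence, let $\ell_N=\int_{1/N}^1r^2\phi(r)\dd r$, which tends to infinity, and let $\e_N=\min\{\frac12,\ell_N^{-1/4}\}$. Take $x_i^0=i/N$ and $v_i^0=u^0(x_i^0)$ for $0\le i\le N$. Give mass $\e_N/N$ to each interior particle, and divide the remaining mass equally between the two end particles. These data converge to $(\rho^0,P^0)$.

Fix $t>0$, and put $z_i=x_i(t)-x_i^0$, so that $|z_i|\le t$. Summation by parts in \eqref{e:first} gives
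\[
\sum_{i<j}m_im_j\big(K(x_j^0-x_i^0)-K(x_j-x_i)\big)(z_j-z_i)=\sum_im_i(v_i^0-v_i)z_i\le2t .
\]
Every term on the left is nonnegative. Since $\phi$ is nonincreasing, it follows that
\begin{equation}\label{e:chain}
\frac{\e_N^2}{N^2}\sum_{k=1}^N\phi(k/N)\sum_{i=0}^{N-k}(z_i-z_{i+k})_+^2\le2t .
\end{equation}
Suppose that $z_0-z_N\ge\eta$ for some $\eta\in(0,1)$ and infinitely many $N$. The particles stay ordered, so $z_i\ge z_0-i/N$ and $z_{N-i}\le z_N+i/N$. For $k\le\eta N/2$, we deduce
\[
\sum_{i=0}^{N-k}(z_i-z_{i+k})=\sum_{i=0}^{k-1}(z_i-z_{N-i})\ge k\Big(\eta-\frac kN\Big)\ge\frac{k\eta}2 .
\]
By the Cauchy--Schwarz inequality, the inner sum in \eqref{e:chain} is then at least $k^2\eta^2/4N$. Therefore
\[
2t\ge\frac{\e_N^2\eta^2}{4N}\sum_{k\le\eta N/2}\Big(\frac kN\Big)^2\phi\Big(\frac kN\Big)\ge\frac{\e_N^2\eta^2}{16}\int_{1/N}^{\eta/2}r^2\phi(r)\dd r\to\infty ,
\]
a contradiction. Thus $\liminf(x_N(t)-x_0(t))\ge1$. The end particles have masses tending to $\frac12$, so every limit point of $\rho_N(t)$ has support of diameter at least $1>D(t)$.
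\end{proof}

\section{Asymptotic behavior of the solution}\label{s:flock}

The flocking theorem of \cite[Section 7]{LT} extends to all protocols satisfying \eqref{e:L}. Here $\phi$ is the original protocol, not truncated at $2R$. We write $\osc$ for the essential oscillation with respect to $\rho$, and $D^0=\diam\supp\rho^0$.

\begin{theorem}\label{t:flock}
Assume \eqref{e:L}, $D^0>0$ and $\int_{D^0}^\infty\phi>\osc u^0$. Define $\overline D\ge D^0$ by $\int_{D^0}^{\overline D}\phi=\osc u^0$. Then the entropy solution satisfies
\[
\diam\supp\rho(t)\le\overline D\quad\text{for all }t,\qquad \osc u(t)\le e^{-\phi(\overline D)t}\osc u^0\quad\text{for a.e. }t .
\]
\end{theorem}

\begin{proof}
We use the Lyapunov functional of Ha and Liu \cite{HL}. Let $D_N$ and $O_N$ be the diameter and the velocity oscillation of the particle solutions from Step~1 of Section~\ref{s:WP}. Initially they are at most $D^0$ and $\osc u^0$. By \eqref{e:CS}, $\dot D_N\le O_N$ and $\dot O_N\le-\phi(D_N)O_N$, and collisions do not increase $O_N$. Hence $O_N+\int_{D^0}^{D_N}\phi$ is nonincreasing, which gives both bounds for the particles. The first bound is preserved under the convergence \eqref{e:conv}. The second is a closed convex constraint on $V$, so it is preserved under the weak convergence $V_N\rightharpoonup V$.
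\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} J. O. Adeleke and T. M. Leslie, \emph{Unidirectional entropic solutions of the pressureless Euler alignment system}, arXiv:2606.11159.

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{AC} V. Arnaiz and \'A. Castro, \emph{Singularity formation for the fractional Euler-alignment system in 1D}, Trans. Amer. Math. Soc. 374 (2021).

\bibitem{BKM} P. Biler, G. Karch and R. Monneau, \emph{Nonlinear diffusion of dislocation density and self-similar solutions}, Comm. Math. Phys. 294 (2010).

\bibitem{BP} F. Bouchut and B. Perthame, \emph{Kru\v zkov's estimates for scalar conservation laws revisited}, Trans. Amer. Math. Soc. 350 (1998).

\bibitem{BG} Y. Brenier and E. Grenier, \emph{Sticky particles and scalar conservation laws}, SIAM J. Numer. Anal. 35 (1998).

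\bibitem{CCMP} J. A. Carrillo, Y.-P. Choi, P. B. Mucha and J. Peszek, \emph{Sharp conditions to avoid collisions in singular Cucker--Smale interactions}, arXiv:1609.03447.

\bibitem{CCTT} J. A. Carrillo, Y.-P. Choi, E. Tadmor and C. Tan, \emph{Critical thresholds in 1D Euler equations with non-local forces}, Math. Models Methods Appl. Sci. 26 (2016).

\bibitem{CZ} Y.-P. Choi and X. Zhang, \emph{One dimensional singular Cucker--Smale model: uniform-in-time mean-field limit and contractivity}, arXiv:2006.07813.

\bibitem{CS} F. Cucker and S. Smale, \emph{Emergent behavior in flocks}, IEEE Trans. Automat. Control 52 (2007).

\bibitem{CK} S. Cygan and G. Karch, \emph{Solutions at vacuum and rarefaction waves in pressureless Euler alignment system}, arXiv:2409.15118.

\bibitem{DKRT} T. Do, A. Kiselev, L. Ryzhik and C. Tan, \emph{Global regularity for the fractional Euler alignment system}, Arch. Ration. Mech. Anal. 228 (2018).

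\bibitem{FP} M. Fabisiak and J. Peszek, \emph{Inevitable monokineticity of strongly singular alignment}, arXiv:2211.01448.

\bibitem{G} S. T. Galtung, \emph{The sticky particle dynamics of the 1D pressureless Euler-alignment system as a gradient flow}, arXiv:2403.19020.

\bibitem{HL} S.-Y. Ha and J.-G. Liu, \emph{A simple proof of the Cucker--Smale flocking dynamics and mean-field limit}, Commun. Math. Sci. 7 (2009).

\bibitem{HPZ} S.-Y. Ha, J. Park and X. Zhang, \emph{A first-order reduction of the Cucker--Smale model on the real line and its clustering dynamics}, Commun. Math. Sci. 16 (2018).

\bibitem{Les} T. M. Leslie, \emph{Weak and strong solutions to the forced fractional Euler alignment system}, Nonlinearity 32 (2019).

\bibitem{LT} T. M. Leslie and C. Tan, \emph{Sticky particle Cucker--Smale dynamics and the entropic selection principle for the 1D Euler-alignment system}, arXiv:2108.07715.

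\bibitem{LT2} T. M. Leslie and C. Tan, \emph{Entropic solutions to the 1D pressureless Euler system with nonlocal interactions}, arXiv:2606.04785.

\bibitem{NS} L. Natile and G. Savar\'e, \emph{A Wasserstein approach to the one-dimensional sticky particle system}, SIAM J. Math. Anal. 41 (2009).

\bibitem{ST} R. Shvydkoy and E. Tadmor, \emph{Eulerian dynamics with a commutator forcing}, I: Trans. Math. Appl. 1 (2017); II: Discrete Contin. Dyn. Syst. 37 (2017); III: Phys. D 376--377 (2018).

\bibitem{Tan} C. Tan, \emph{Singularity formation for a fluid mechanics model with nonlocal velocity}, Commun. Math. Sci. 17 (2019).

\bibitem{W} K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. 5 (1971).

\end{thebibliography}

\end{document}
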